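\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\A{\mathcal A}\def\cO{\mathcal O}
\def\D{\mathfrak D}\def\F{\mathfrak F}\def\M{\mathfrak M}\def\LG{\mathfrak L}
\def\db{\bar\partial}\def\pd{\partial}\def\ii{\mathbf i}\def\eps{\varepsilon}
\def\rH{\mathrm H}\def\PV{\mathrm{PV}}\def\HPV{\mathrm{HPV}}
\def\DF{\mathrm{DF}}\def\HDF{\mathrm{HDF}}\def\pt{\mathrm{pt}}
\def\ev{\mathrm{ev}}\def\coev{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
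\DeclareMathOperator{\str}{str}\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Fully extended B-type topological Landau--Ginzburg theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a holomorphic function on a complex manifold $X$. We place the pair
$(X,W)$ in a symmetric monoidal $(\infty,2)$-category built from Dolbeault
complexes, and prove that it is fully dualizable if and only if the critical
set of $W$ is compact. A holomorphic volume form gives it a Calabi--Yau
structure at cochain level. No K\"ahler or algebraicity assumption is made.
Branes and defects are summands of finite rank Dolbeault factorizations; we
show that they have adjoints and are closed under fusion. On cohomology one
recovers the open-closed system of Babalic, Doryn, Lazaroiu and Tavakol, with
Todd-corrected bulk-boundary maps, and this system satisfies all the axioms of
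an open-closed topological field theory.
\end{abstract}

\tableofcontents

\section{Introduction}

B-type topological Landau--Ginzburg models are two-dimensional field theories
attached to a complex manifold $X$ of dimension $d$ and a holomorphic function
$W$ on $X$. One expects them to be free of anomalies when $X$ has a holomorphic
volume form $\Omega$, and to have finite-dimensional state spaces when the
critical set $Z_W$ is compact. Babalic, Doryn, Lazaroiu and Tavakol \cite{BDLT}
constructed a bulk algebra $\HPV(X,W)$, a brane category $\HDF(X,W)$, traces
$\Tr$ and $\tr$, and bulk-boundary maps. Their Theorem 1.1 concerns non-compact
K\"ahlerian $X$ and compact $Z_W$. It states that the state spaces are
finite-dimensional and that the axioms of a \emph{TFT datum} hold, apart from
non-degeneracy of the traces and the Cardy constraint.

A TFT datum records only the values of a theory on individual surfaces, after
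passing to cohomology. The full theory should be defined at cochain level on
families of surfaces, and it should extend down to points. It should also
contain defects, whose construction is raised as a problem in
\cite[Section 12]{BDLT}. In this paper we obtain this structure for every
compact critical set, and we show that compactness is necessary. Write
$\F(X,W)$ for the dg-category of finite rank Dolbeault superconnections which
square to $W$. Its cohomology category $\rH\F(X,W)$ contains $\HDF(X,W)$ as a
full subcategory.

\begin{Theorem}\label{main}
There is a symmetric monoidal $(\infty,2)$-category $\M$ whose objects are all
pairs $(X,W)$, in which the endomorphisms of the unit are the $\Z_2$-graded
Fr\'echet complexes up to homotopy, and which has the following properties.
\begin{enumerate}
\item $(X,W)$ is fully dualizable if and only if $Z_W$ is compact.
\item The pairs with compact critical set are the objects of a symmetric
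monoidal subcategory $\LG\subset\M$ in which all objects have duals and all
$1$-morphisms have both adjoints. The homotopy category of $1$-morphisms
$(X_1,W_1)\to(X_2,W_2)$ in $\LG$ is the idempotent completion of
$\rH\F(X_2\times X_1,W_2-W_1)$, and it is Hom-finite.
\item A holomorphic volume form $\Omega$ determines an $S^1$-invariant
Calabi--Yau structure of parity $d$ on $(X,W)$.
\item Let $Z_W$ be compact and let $\Omega$ be given. The open-closed sector of
this structure has bulk algebra $\HPV(X,W)$ and the bulk-boundary maps $e$ of
\eqref{edef}. Its traces are $\Tr$ and $\tr$, up to non-zero constants which
depend only on $d$. For a sign depending only on $d$, the system
\[
\big(\HPV(X,W),\ \rH\F(X,W),\ \pm(2\pi)^d\Tr,\ \tr,\ e\big)
\]
satisfies all the axioms of a TFT datum of parity $d$.
\end{enumerate}
\end{Theorem}

The terminology is recalled in Section \ref{sec:alg}. The maps $e$ differ from
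those of \cite{BDLT}: they contain the square root of the Todd class and no
K\"ahler form. Some change is unavoidable (Remark \ref{K3}). The cobordism
hypothesis turns Theorem \ref{main} into the following statement.

\begin{Corollary}\label{cor}
Every pair with compact critical set defines a fully extended framed
two-dimensional TFT with values in $\LG$. If $d$ is even, a holomorphic volume
form makes this theory oriented, with the complex $(\PV(X),\delta_W)$ as its
value on the circle. In particular, there are operations
\[
C_*\big(B\mathrm{Diff}^+(\Sigma,\pd\Sigma)\big)\otimes\PV(X)^{\otimes m}
\longrightarrow\PV(X)^{\otimes n}
\]
for oriented surfaces $\Sigma$ of any genus with $m\ge0$ incoming and $n\ge0$
outgoing circles, compatible with gluing up to coherent homotopy. If $d$ is
odd, this applies to $(X\times\C,W+z^2)$, which has the same bulk algebra.
\end{Corollary}

The corollary uses the cobordism hypothesis as stated by Lurie \cite{Lu}, whose
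published proof is an outline. Its truncation to bicategories needs only the
classification in \cite{SP,He}. Theorem \ref{main} does not use the
two-dimensional cobordism hypothesis.

For the analytic pairs of \cite{BDLT}, non-degeneracy of the traces was proved
by Doryn and Lazaroiu \cite{DL}; see also \cite{Li}. Much more is known for
algebraic pairs. The Cardy constraint is due to Polishchuk and Vaintrob
\cite{PV} for isolated singularities, and to Kim \cite{Kim} for proper critical
loci. For polynomials with isolated singularities, fusion, adjoints of defects
and the extension to points were obtained in \cite{DM}, \cite{CM} and
\cite{CMM}, and the cochain level Calabi--Yau structure in \cite{Sh}. Preygel
\cite{Pr} and Lin and Pomerleano \cite{LP} showed that the brane category of an
algebraic pair with proper critical locus is smooth and proper. In that case
the whole theory can be built from the branes, as in \cite{Co,Lu}.

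That method is not available in general. Already for $W=0$, To\"en and Vaqui\'e
\cite{TV} proved that the derived dg-category of a compact complex manifold is
smooth and proper only when the manifold is an algebraic space. We therefore
compose integral kernels with completed tensor products, and never ask that the
diagonal be generated by branes. The result covers, for example, non-projective
K3 surfaces, non-K\"ahler Calabi--Yau manifolds, and functions which have such
critical sets. For $W=0$, Clausen and Scholze \cite{CS} have a different
framework of dualizable analytic categories, which we do not use. The
bicategory of smooth projective varieties in \cite{CW} is the algebraic
prototype of $\LG$.

Section \ref{sec:alg} recalls the algebraic notions. Section \ref{sec:DF}
proves a finiteness result for families of factorizations, and Section
\ref{sec:diag} shows that the diagonal factorization is a unit up to
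\emph{continuous} homotopy. Section \ref{sec:cat} constructs $\M$ and $\LG$.
Section \ref{sec:CY} gives the Calabi--Yau structure, and Section
\ref{sec:bulk} computes its open-closed sector. Section \ref{sec:proof} collects
the proof, and Section \ref{sec:concl} lists some remaining questions.

\subsection{Notations and conventions}

\begin{enumerate}
\item[I.] A \emph{pair} $x=(X,W)$ consists of a connected, second countable
complex manifold and a holomorphic function, which may be constant. We put
$\bar x=(X,-W)$ and $(X,W)\times(Y,V)=(X\times Y,W+V)$. The unit is $\pt$. We
call $x$ \emph{compact} if $Z_W$ is compact. Vector bundles have bounded rank.
\item[II.] $\A_X$ is the Fr\'echet algebra of smooth $(0,*)$-forms, and
$\A(X,S)$ is the space of such forms with values in $S$. Tensor products are
completed projective tensor products, so $\A_X\otimes\A_Y=\A_{X\times Y}$.
Relative tensor products are cokernels in the category of Fr\'echet spaces.
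They are associative because $\otimes$ preserves cokernels. We use the Koszul
sign rule and write $|s|$ for the parity of $s$.
\item[III.] $\PV(X)=\A(X,\wedge TX)$ is locally generated over $\A_X$ by odd
elements $\theta_i$. Its differential is $\delta_W=\db+\iota_W$, where
$\iota_W=-\ii\sum\pd_iW\,\pd/\pd\theta_i$, and its cohomology is $\HPV(X,W)$.
The traces of \cite{BDLT} are given on compactly supported cocycles by
\[
\Tr(\omega)=\int_X\Omega\wedge(\Omega\lrcorner\,\omega),\qquad
\tr_a(s)=\int_X\Omega\wedge\str s .
\]
The symbol $\pm$ denotes a sign which depends only on the dimension.
\end{enumerate}

\section{Algebraic description of extended two-dimensional TFTs}\label{sec:alg}

Let $x$ be a dualizable object of a symmetric monoidal $(\infty,2)$-category,
with duality maps $\coev:1\to x\otimes\bar x$ and $\ev:x\otimes\bar x\to1$. It
is \emph{fully dualizable} if $\ev$ has a left and a right adjoint
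\cite[Proposition 4.2.3]{Lu}. Duals and adjoints can be checked in the homotopy
bicategory. The composite $\dim x=\ev\circ\coev$ carries a canonical
$S^1$-action, which is preserved by symmetric monoidal functors \cite{HSS}. In
our setting $\dim x$ is a complex and $1$-morphisms can be shifted.

\begin{Definition}
A \emph{Calabi--Yau structure of parity $d$} on $x$ is a homotopy fixed point
$\eta\in\Map(\C[d],\dim x)^{hS^1}$ whose underlying $2$-morphism is the unit of
an adjunction $\coev\dashv\ev[-d]$.
\end{Definition}

For even $d$ this is \cite[Definition 4.2.6]{Lu} with $2$-morphisms reversed.
The cobordism hypothesis states that fully dualizable objects classify framed
theories. In a category with all duals and adjoints, it states that even
Calabi--Yau objects classify oriented theories \cite[Remark 4.2.7]{Lu}. Reversing
$2$-morphisms is harmless, since reflection identifies the oriented bordism
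category with its reverse.

The \emph{open-closed sector} of $(x,\eta)$ is defined as follows. The bulk
algebra is $\rH\End(1_x)$. The branes are the $1$-morphisms $a:1\to x$, and the
bulk-boundary maps are given by whiskering. If $a^R$ is the right adjoint of
$a$, the transpose of the counit $aa^R\to1_x$, combined with $\eta^{-1}$, is a
$2$-morphism $\nu'_a:1_x\to aa^R[d]$; see \eqref{nuprime}. The boundary trace
of $a$ is the counit of the adjunction $a^R[d]\dashv a$ with unit $\nu'_a$. The
bulk trace is the boundary trace of the brane $\coev$ of $x\otimes\bar x$. This
is the folding description of the sphere \cite{KR1}.

A \emph{TFT datum} of parity $d$ consists of a finite-dimensional
supercommutative algebra with a non-degenerate even trace $\Tr$, a Hom-finite
supercategory with non-degenerate graded cyclic traces $\tr_a$ of parity $d$,
and unital algebra maps $e_a$ satisfying
$e_b(h)\alpha=(-1)^{|h||\alpha|}\alpha\,e_a(h)$ for $\alpha:a\to b$. The maps
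$f_a$ defined by $\Tr(hf_a(s))=\tr_a(e_a(h)s)$ must obey the Cardy constraint
\begin{equation}\label{cardy}
\Tr\big(f_a(s_1)f_b(s_2)\big)=
\str_{\Hom(a,b)}\big(\alpha\mapsto(-1)^{|s_1|(|\alpha|+|s_2|+d)}s_2\,\alpha\,s_1\big).
\end{equation}
Here we display the Koszul sign, which is not written in \cite{BDLT}.

\section{The dg-category of Dolbeault factorizations}\label{sec:DF}

\begin{Definition}
A \emph{module} over $x=(X,W)$ is a $\Z_2$-graded Fr\'echet $\A_X$-module with
a continuous odd operator $\D$ which obeys the Leibniz rule for $\db$ and
satisfies $\D^2=W$. Continuous $\A_X$-linear maps form complexes $\Hom(M,N)$
with differential $\delta=[\D,\cdot]$. An \emph{equivalence} is a homotopy
equivalence in this dg-category. A \emph{factorization} is a module of the form
$\A(X,S)$, with $S$ a smooth vector superbundle. The factorizations form the
full subcategory $\F(x)$.
\end{Definition}

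This category appears in \cite{KR2}. The category $\DF(X,W)$ of \cite{BDLT}
consists of the \emph{holomorphic} factorizations, for which $\D=\db+D$ with
$D$ a holomorphic endomorphism. The dual $a^\vee$ of $a\in\F(x)$ lies in
$\F(\bar x)$.

We also need a $\Z$-graded variant. Let $t$ have degree $2$. A \emph{graded
module} is a $\Z$-graded $\A_X[t]$-module with a $t$-linear operator $\D$ as
above, of degree $1$, such that $\D^2=tW$. We require that it be Fr\'echet in
each degree, that it vanish in low degrees, and that $t$ be bijective in high
degrees. Equivalently, it is the cokernel over $\C[t]$ of a map
$E_1[t]\to E_0[t]$, with $E_i$ bounded graded Fr\'echet spaces. Hence these
conditions are stable under tensor products and cokernels, and setting $t=1$ is
a tensor functor to modules. A \emph{graded factorization} has the form
$\A(X,S)[t]$ with $S$ a $\Z$-graded bundle.

\subsection{Local structure}

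Call a module over $x$ \emph{geometric} if, forgetting $\D$, it is a finite sum
of modules $\A(X\times Y,S)$ (or $\A(X\times Y,S)[t]$ in the graded case). Such
modules and their morphisms can be restricted to open subsets of $X$.

\begin{Lemma}\label{patch}
A geometric module which is locally contractible on $X$ is contractible. Hence
a closed map of geometric modules which is locally an equivalence is an
equivalence. This also holds in the graded case.
\end{Lemma}

\begin{proof}
Take local contractions $h_i$ and a locally finite partition of unity $\rho_i$,
and put $h=\sum\rho_ih_i$. Then $\delta h=1+\sum(\db\rho_i)h_i$ is closed and
unipotent, so $h(\delta h)^{-1}$ is a contraction. For the second statement,
apply this to the cone.
\end{proof}

\begin{Lemma}\label{local}
Let $a\in\F(x)$.
\begin{enumerate}
\item $a$ is locally isomorphic to a holomorphic factorization. The same holds
in the graded case.
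\item $a$ is contractible on $X\setminus Z_W$.
\item $W\cdot1_a$ is exact.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. We follow the usual proof of the Koszul--Malgrange theorem. Locally
$\D=\db+\Gamma$. Suppose that $\Gamma$ involves only
$d\bar z^1,\dots,d\bar z^m$. The equation for $\D^2$ shows that $\Gamma$ is
holomorphic in $z^{m+1},\dots,z^d$. Write $\Gamma=d\bar z^m\,\Gamma'+\Gamma''$,
where $\Gamma'$ and $\Gamma''$ do not involve $d\bar z^m$. Then $\Gamma'$ takes
values in the finite-dimensional algebra of even matrices over
$\wedge[d\bar z^1,\dots,d\bar z^{m-1}]$. In the graded case, adjoin $t$ and take
the matrices of degree $0$. On a small disk, the Cauchy transform and a Neumann
series give an invertible solution of $\pd g/\pd\bar z^m=-\Gamma'g$ in this
algebra, smooth in all variables and holomorphic in $z^{m+1},\dots,z^d$.
Conjugation by $g$ lowers $m$ by one. When $m=0$ the factorization is
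holomorphic.

2. In a local holomorphic form we have $[D,\pd_iD]=\pd_iW$. Apply Lemma
\ref{patch}.

3. Let $N$ be the form degree operator. Then $\D-[N,\D]$ is $\A_X$-linear, and
$[\D,[N,\D]]=[N,W]=0$. Thus $\delta(\D-[N,\D])=2W$.
\end{proof}

Suppose that $a$ has a contraction $h$ outside a closed set $C$, and let $\rho$
be a smooth function equal to $1$ near $C$. Then
\begin{equation}\label{cutoff}
\pi=1-\delta\big((1-\rho)h\big)=\rho+(\db\rho)h
\end{equation}
is closed, homotopic to $1$ and supported in $\operatorname{supp}\rho$. We call
a closed endomorphism homotopic to $1$ with prescribed support a
\emph{cut-off}.

For a superbundle $T$ with any Dolbeault superconnection $\nabla$, let
$\mathsf C(T)$ be the factorization on $T\oplus T[1]$ with
\[
\D=\begin{pmatrix}\nabla&W-\nabla^2\\1&-\nabla\end{pmatrix}.
\]
It is contractible. Closed maps out of it correspond to arbitrary
$\A_X$-linear maps out of $\A(X,T)$, so it depends only on $T$. If $T$
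underlies a factorization $N$, then $\mathsf C(T)$ is a shifted cone of $1_N$.
Hence
\begin{equation}\label{double}
\mathsf C(T)\cong N\oplus N[1]\quad\text{if $N$ is contractible.}
\end{equation}

\subsection{Finiteness in families}

\begin{Proposition}\label{finite}
Let $c$ be a factorization on $B\times Y$ of a function pulled back from $B$.
Suppose that $c$ is contractible outside $B\times C$, with $C$ compact. Then
$c$, viewed as a module over $B$, is locally on $B$ equivalent to a
factorization.
\end{Proposition}

\begin{proof}
Over a ball in $B$ the bundle of $c$ is pulled back from $Y$. So $\D$ is the
sum of $\db_B$, a $(0,1)$-connection along $Y$, and terms of order zero. Let
$G$ be a properly supported odd pseudodifferential operator of order $-1$ on
$Y$ whose principal symbol contracts the symbol of $\db_Y$. Then $1-\delta G$
is $\A_B$-linear and has order $-1$. Let $\pi$ be a cut-off supported in
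$B\times C'$, with $C'$ compact, and put
\[
T=\pi(1-\delta G).
\]
This operator is closed and homotopic to $1$.

Let $T_0(b)$, for $b\in B$, be the part of $T$ of form degree zero along $B$. It
is compact on every Sobolev space $H^s_{C'}$ of sections supported in $C'$. Its
generalized eigenvectors with non-zero eigenvalue are smooth, so its non-zero
spectrum does not depend on $s$. After shrinking $B$, there is a small circle
$\gamma$ around $1$ which avoids all these spectra. Since $T-T_0$ raises the
form degree along $B$, the operator $z-T$ is invertible for $z\in\gamma$ on
sections supported in $B\times C'$. The inverse depends smoothly on $b$ in
every $H^s_{C'}$. The formula $(z-T)^{-1}=z^{-1}(1+(z-T)^{-1}T)$ extends it to a
closed continuous endomorphism of $c$. Put
\[
\Pi=\frac1{2\pi\ii}\oint_\gamma(z-T)^{-1}dz,\qquad\text{so that}\qquad
1-\Pi=(1-T)\,\frac1{2\pi\ii}\oint_\gamma(z-T)^{-1}\frac{dz}{z-1}.
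\]
Thus $\Pi$ is a closed idempotent homotopic to $1$. It is conjugate to its part
$\Pi_0$ of form degree zero along $B$, by the unipotent operator
$\Pi\Pi_0+(1-\Pi)(1-\Pi_0)$. Since $\Pi_0$ is a smooth family of finite rank
projectors, the image of $\Pi$ is a factorization on $B$.
\end{proof}

\begin{Corollary}\label{serre}
Let $c$ and $c'$ be factorizations of $0$ on $Y$ and $Y'$, contractible outside
compact sets.
\begin{enumerate}
\item The Fr\'echet complex $c$ is equivalent to its cohomology, which is
finite-dimensional and can be computed with compact supports.
\item Integration pairs $\rH(c)$ perfectly with $\rH(c^\vee\otimes K_Y)$.
\item $\rH(c\boxtimes c')=\rH(c)\otimes\rH(c')$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $B=\pt$ above. The projector $\Pi$ and the homotopy between $\Pi$ and $1$
also act on compactly supported forms and on compactly supported currents, and
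$\Pi$ has the same image on all three spaces. This gives 1, and 3 follows. The
continuous dual of $c$ is the complex of compactly supported currents with
values in $c^\vee\otimes K_Y$. Its cohomology is $\rH(c)^*$ by 1, and it is
$\rH(c^\vee\otimes K_Y)$ by the same argument applied to $c^\vee\otimes K_Y$.
\end{proof}

For a compact pair this applies to $\PV(X)$ and to all the complexes
$\Hom(a,b)$ of $\F(x)$. We refer to 2 as Serre duality; for holomorphic
factorizations it is the theorem of \cite{DL}.

\section{The diagonal factorization}\label{sec:diag}

Let $U\subset X$ be a coordinate polydisk. On $U\times U$ put
$\zeta_i=z^i-z'^i$, and choose holomorphic functions $w_i$ with
$\sum\zeta_iw_i=W(z)-W(z')$. The \emph{Koszul factorization} $K$ has fiber
$\wedge[\xi_1,\dots,\xi_d]$, with $\deg\xi_i=-1$, and
\[
\D=\db+\sum_i\Big(\zeta_i\frac{\pd}{\pd\xi_i}+t\,w_i\,\xi_i\Big).
\]
Setting $\xi=0$ and restricting to the diagonal gives a closed map
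$\eps:K\to\A_U[t]$.

\begin{Definition}
A \emph{diagonal} for $x$ is a graded factorization $\Delta$ of $x\times\bar x$
with a closed map $\eps:\Delta\to\A_X[t]$ of degree $0$. We require that
$\Delta$ be contractible off the diagonal of $X\times X$, and that it be locally
equivalent to $K$ along the diagonal, compatibly with $\eps$ up to homotopy. We
use the same symbols after setting $t=1$.
\end{Definition}

An external product of diagonals is a diagonal. Exchanging the two factors of
$X\times X$ turns $\Delta$ into a diagonal $\bar\Delta$ for $\bar x$.

\begin{Proposition}\label{exist}
Every pair has a diagonal whose bundle lies in degrees $[-d,0]$.
\end{Proposition}

\begin{proof}
We combine Block's superconnections \cite{Bl} with Eisenbud's higher homotopies
\cite{Ei}. Let $E=C^\infty\otimes_{\cO}\cO_{\mathrm{diag}}$ on $X\times X$,
with its operator $\db$. Since $C^\infty$ is flat over $\cO$ \cite{Ma}, the
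smooth Koszul complexes resolve $E$ locally. Every open cover of a manifold has
a locally finite refinement which is a finite union of families of disjoint
sets. Using a partition of unity, it follows that a $C^\infty$-module with a
bounded number of local generators is a quotient of a trivial bundle.
Schanuel's lemma, applied to the local Koszul resolutions, shows that the
successive kernels for $E$ have this property and that the $d$-th one is
locally free. So $E$ has a resolution $(P,\D_0)$ by smooth bundles in degrees
$[-d,0]$.

We seek $\D=\sum_{k\ge0}\D_k$ on $\A(X\times X,P)[t]$, of total degree $1$,
where $\D_k$ has degree $1-k$ in $P$. Lift the operator $\db$ of $E$
successively to $(0,1)$-connections on $P^0,P^{-1},\dots$. This gives $\D_1$
with $[\D_0,\D_1]=0$. For $k\ge2$ we must solve
\[
[\D_0,\D_k]=\delta_{k2}\,t\,\big(W(z)-W(z')\big)-\sum_{0<i<k}\D_i\D_{k-i}.
\]
The right side is linear over forms, has degree $2-k$ in $P$, and commutes with
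$\D_0$ by the previous equations. For $k=2$ it induces zero on $E$, and for
$k>2$ it has negative degree. In both cases it is a $\D_0$-coboundary, since
$P$ is a resolution by smooth bundles. This defines $\Delta$.

We have a closed surjection from $\Delta$ to the space $\hat E$ of $E$-valued
forms with $t$ adjoined. Restriction to the diagonal then gives $\eps$. The
kernel of the surjection is $\D_0$-exact and bounded in the degree of $P$, and
the other terms of $\D$ do not raise this degree. Hence
$\Hom(c,\Delta)\to\Hom(c,\hat E)$ is a quasi-isomorphism for every graded
factorization $c$ on any open set. The same holds for $K$. By the Yoneda lemma,
$\Delta\simeq K$ on $U\times U$ and $\Delta\simeq0$ off the diagonal.
\end{proof}

\begin{Proposition}\label{unit}
Let $c$ be a factorization, graded or not, on $X\times X\times Y$ of a function
$W(z')+V(z,y)$. Then
\[
\eps:\ \Delta\otimes c\longrightarrow c|_{z=z'}
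\]
is an equivalence of modules over $X\times Y$, which acts through $(z,y)$. Here
$\Delta\otimes c$ is the tensor product of factorizations on
$X\times X\times Y$.
\end{Proposition}

\begin{proof}
By Lemma \ref{patch} we may work over a small open set $B\subset X\times Y$.
Let $D\subset\C^d$ be a small polydisk around $0$. Restriction to the set
$\{\zeta\in D\}\cong B\times D$ is an equivalence of modules over $B$: an inverse
is a cut-off for $\Delta$ followed by extension by zero. On this set we may
replace $\Delta$ by $K$. By Lemma \ref{local} we may also assume that $c$ is
holomorphic with trivial bundle $S$.

The source is now $\A(B,S)\otimes E$, with $t$ adjoined in the graded case,
where $E=\A_D\otimes\wedge[\xi]$. The space $E$ has a bounded $\Z$-grading. The
operator $\D$ is the sum of
\[
\pd_E=\db_\zeta+\sum\zeta_i\,\pd/\pd\xi_i
\]
and of terms which do not raise this grading. The map $\eps$ is induced by
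evaluation at the origin, $\eps_E:E\to\C$. By the Dolbeault lemma and the Koszul
resolution, $\eps_E$ is a quasi-isomorphism. The factorization $(E,\pd_E)$ is
contractible away from $0$, so Corollary \ref{serre} shows that $\ker\eps_E$ has
a \emph{continuous} contraction $h$. Replace $h$ by its component of degree
$-1$. On $\ker\eps$, the operator $\delta h-1$ lowers the grading of $E$ and is
therefore nilpotent. So $\ker\eps$ is contractible. Since $\eps$ is a split
surjection when $\D$ is forgotten, it is an equivalence.
\end{proof}

Taking $Y=\pt$, we find that for every factorization $c$ of $x\times\bar x$ the
map
\begin{equation}\label{univ}
\eps:\ \Hom(c,\Delta)\longrightarrow\Hom(c,\A_X)=c^\vee|_X
\end{equation}
is an equivalence, and similarly in the graded case. In particular
$(\Delta,\eps)$ is unique up to an equivalence, which is unique up to homotopy.
For $a,b\in\F(x)$ we obtain an isomorphism
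\[
\rH\Hom(a,b)\cong\rH\Hom(a\boxtimes b^\vee,\Delta),\qquad s\mapsto s^\flat .
\]

\section{The $(\infty,2)$-category of Landau--Ginzburg pairs}\label{sec:cat}

\subsection{Construction}

A \emph{kernel} $M:x\to y$ is a module over $y\times\bar x$. Kernels compose by
$N\circ M=N\otimes_{\A_Y}M$, with identities $1_x=\A_X$. They also have an
external tensor product. The identity kernel is not a factorization, so we
shall invert the map $\eps:\Delta\to1_x$. Put $Q(M)=\Delta_y\circ M\circ\Delta_x$.

\begin{Definition}
A kernel $M$ is \emph{regular} if the maps $\Delta_y\circ M\to M$ and
$M\circ\Delta_x\to M$ induced by $\eps$ are equivalences. It is
\emph{admissible} if $Q(M)\to\Delta_y\circ M$ and $Q(M)\to M\circ\Delta_x$ are
equivalences. A closed even map $f$ of admissible kernels is a \emph{weak
equivalence} if $Q(f)$ is an equivalence.
\end{Definition}

These notions do not depend on the choice of diagonals.

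\begin{Lemma}\label{adm}
Factorizations are regular. Regular kernels and identities are admissible.
Regular kernels, admissible kernels and weak equivalences are each stable under
$\circ$ and $\otimes$. For admissible $M$, the kernel $Q(M)$ is regular and
$Q(M)\to M$ is a weak equivalence. A weak equivalence of regular kernels is an
equivalence.
\end{Lemma}

\begin{proof}
The first statement is Proposition \ref{unit}. In particular both maps
$\Delta\circ\Delta\to\Delta$ are equivalences, so identities are admissible. The
operations $\circ$ and $\otimes$ preserve equivalences. For admissible $M$ and
$N$, consider the commutative square induced by $\eps$:
\[
\begin{array}{ccc}
\Delta N\Delta M\Delta&\longrightarrow&N\Delta M\Delta\\
\downarrow&&\downarrow\\
\Delta NM\Delta&\longrightarrow&NM\Delta .
\end{array}
\]
The top arrow is an equivalence because $N$ is admissible, and the vertical
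arrows are equivalences because $M$ is. Hence the bottom arrow is an
equivalence. Together with the mirror argument, this shows that $NM$ is
admissible. It also shows that the natural map $Q(N)Q(M)\to Q(NM)$ is an
equivalence, so weak equivalences are stable under $\circ$. Stability under
$\otimes$ holds because $\Delta_x\boxtimes\Delta_y$ is a diagonal. The remaining
assertions follow from the definitions and $\Delta\circ\Delta\simeq\Delta$.
\end{proof}

Let $\mathcal K_0$ be the groupoid of pairs. Let $\mathcal K_n$ be the category
of strings of $n$ composable admissible kernels, whose morphisms are
isomorphisms of the pairs together with closed even maps over them. The
canonical isomorphisms of tensor products make $\mathcal K_\bullet$ a simplicial
object in the $(2,1)$-category of symmetric monoidal categories, and it
satisfies the Segal condition. By Lemma \ref{adm}, all its structure functors
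preserve weak equivalences.

Invert the weak equivalences in each $\mathcal K_n$, in the $\infty$-categorical
sense. Localization commutes with finite products, and for a category fibered
over a groupoid it is computed fiberwise. So the result is a symmetric monoidal
Segal object in $\infty$-categories whose zeroth term is a groupoid.

\begin{Definition}
$\M$ is the symmetric monoidal $(\infty,2)$-category obtained by completing this
Segal object. The same construction with graded modules and maps of degree $0$
gives $\M^{\rm gr}$. Setting $t=1$ gives a symmetric monoidal functor
$\M^{\rm gr}\to\M$.
\end{Definition}

The natural weak equivalence $Q\to\mathrm{id}$ identifies $\M(x,y)$ with the
localization of the regular kernels at homotopy equivalences. Regular kernels
are closed under shifts and cones, so this localization is their dg-nerve
\cite[Propositions 1.3.4.5 and 1.3.4.7]{HA}. Thus, in both $\M$ and
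$\M^{\rm gr}$,
\begin{equation}\label{maps}
\pi_i\Map(M,N)=\rH^{-i}\Hom(M,N)\qquad\text{for regular $M$ and $N$.}
\end{equation}

Every pair $x$ is dualizable in $\M^{\rm gr}$ and in $\M$, with dual $\bar x$.
Indeed, take
\[
\coev=\Delta:\pt\to x\times\bar x,\qquad \ev=\bar\Delta:x\times\bar x\to\pt .
\]
The two zigzag composites are $\Delta\circ\Delta$ and
$\bar\Delta\circ\bar\Delta$, which are weakly equivalent to the identities.

\subsection{Fusion}

\begin{Proposition}\label{fusion}
Let $x_1,x_2,x_3$ be compact pairs, and let $M_1:x_1\to x_2$ and
$M_2:x_2\to x_3$ be factorizations. Then $M=M_2\circ M_1$ is a homotopy retract
of a factorization.
\end{Proposition}

\begin{proof}
The module $M$ is the factorization $M_2\otimes M_1$ on
$X_3\times X_2\times X_1$, viewed over $X_3\times X_1$. By Lemmas \ref{patch} and
\ref{local}, this factorization is contractible outside
$Z_{W_3}\times Z_{W_2}\times Z_{W_1}$. By Proposition \ref{finite}, there is a
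finite open cover of $X_3\times X_1$ on each member of which $M$ is equivalent
to a factorization. One member is the complement of $Z_{W_3}\times Z_{W_1}$,
where $M\simeq0$.

Write $\tilde M=M\oplus M[1]$. By induction it suffices to prove the following
claim, in which the doubling plays the same role as in \cite{TT}. \emph{If a
geometric module $M$ is equivalent to factorizations $P$ on $U$ and $P'$ on
$U'$, then $\tilde M$ is equivalent to a factorization on $U\cup U'$.}

Let $\varphi:P\to P'$ be the resulting equivalence on $U\cap U'$. The map
$P\oplus\mathsf C(P')\to P'$, given by $\varphi$ and the canonical projection,
is a surjective equivalence. So it splits, with a contractible kernel $N$ whose
underlying bundle is $P\oplus P'[1]$. Add the shifted decomposition and use
\eqref{double}. This gives
\[
\tilde P\oplus\mathsf C(P'\oplus P'[1])\cong\tilde P'\oplus\mathsf C(P\oplus P'[1]).
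\]
Choose superbundles $T$ on $U$ and $T'$ on $U'$ such that $P\oplus T$ and
$P'\oplus T'$ are trivial. Add $\mathsf C(T\oplus T'\oplus T'[1])$ to both
sides. The left side then extends to $U$, and the right side extends to $U'$.
They glue to a factorization $P''$ on $U\cup U'$.

The added summands are contractible, and the $\tilde P\to\tilde P'$ component of
the gluing map is $\tilde\varphi$. So we have equivalences $f:P''\to\tilde M$
over $U$ and $f':P''\to\tilde M$ over $U'$, with $f'-f=\delta k$ on the overlap.
Let $\rho,\rho'$ be a partition of unity subordinate to $U,U'$. The maps
$f+\delta(\rho'k)$ and $f'-\delta(\rho k)$ agree on the overlap. They glue to an
equivalence by Lemma \ref{patch}.
\end{proof}

\begin{Definition}
$\LG\subset\M$ has the compact pairs as objects. Its $1$-morphisms are the
retracts of factorizations, with all higher morphisms between them.
\end{Definition}

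By Proposition \ref{fusion}, and since $1_x\simeq\Delta$, this is a symmetric
monoidal subcategory. The homotopy category of modules is triangulated and has
countable products, so its idempotents split \cite{BN}. Retracts of regular
kernels are regular. Hence the homotopy category of $\LG(x,y)$ is the
idempotent completion of $\rH\F(y\times\bar x)$.

\subsection{Adjoints}

A factorization $b$ of $y=(Y,V)$ is a kernel $\pt\to y$, and $b^\vee$ is a kernel
$y\to\pt$. Since $b$ is a finitely generated projective $\A_Y$-module, we have
\begin{equation}\label{right}
b\dashv b^\vee,
\end{equation}
also in the graded case. The unit is $1_b\in\End(b)=b^\vee\circ b$. The counit
is the evaluation map $b\boxtimes b^\vee\to\A_Y$, which corresponds to
$\mu_b:=1_b^\flat$.

\begin{Proposition}\label{left}
Let $y$ be compact, of dimension $n$, and put $b'=b\otimes K_Y^{-1}[n]$. For a
compactly supported cut-off $\pi$, the even functional
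\[
\tau:\ b'^\vee\circ b=\Hom(b',b)\to\C,\qquad\tau(s)=\int_Y\str(\pi s),
\]
is the counit of an adjunction $b'^\vee\dashv b$ in $\M$.
\end{Proposition}

\begin{proof}
For any kernel $M:y\to y$ we have
$b'^\vee\circ M\circ b=\Hom(b'\boxtimes b^\vee,M)$, naturally in $M$. Also,
$b'\boxtimes b^\vee$ is the twist of $b\boxtimes b'^\vee$ by
$K_{Y\times Y}^{-1}$. For $M=b\circ b'^\vee=b\boxtimes b'^\vee$, the functional
$\tau\otimes\tau$ is therefore the Serre trace on $Y\times Y$, up to sign. By
Serre duality on $Y\times Y$, every functional on
$\rH\Hom(b'\boxtimes b^\vee,\Delta)$ has the form $g\mapsto(\tau\otimes\tau)(\nu g)$
for a unique class $\nu:\Delta\to b\circ b'^\vee$. Choose $\nu$ so that
\begin{equation}\label{nu}
(\tau\otimes\tau)(\nu s^\flat)=\tau(s)\qquad\text{for all }s\in\rH\Hom(b',b).
\end{equation}
Regard $\nu$ as a $2$-morphism $1_y\to b\circ b'^\vee$. Then \eqref{nu} says that
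$(\tau\otimes\tau)\circ(b'^\vee\nu\,b)=\tau$.

Consider the zigzags $z=(b\,\tau)(\nu\,b)\in\rH\End(b)$ and
$z'=(\tau\,b'^\vee)(b'^\vee\nu)\in\rH\End(b'^\vee)$. By the interchange law, the
last identity gives
\[
\tau(zs)=\tau(s)=\tau(s\,z'^\vee)\qquad\text{for all }s .
\]
Serre duality on $Y$ now gives $z=1$ and $z'=1$.
\end{proof}

\begin{Corollary}\label{duals}
Every $1$-morphism of $\LG$ has a left and a right adjoint in $\LG$.
\end{Corollary}

\begin{proof}
Let $y$ be compact. By \eqref{right} and Proposition \ref{left}, factorizations
$\pt\to y$ and $y\to\pt$ have both adjoints, and these are factorizations. A
factorization $M:x\to y$ is equivalent to
$(1_y\otimes\ev)\circ(\hat M\otimes1_x)$, where $\hat M$ is $M$ viewed as a kernel
$\pt\to y\times\bar x$. So it has both adjoints in $\LG$. The adjoint of a
retract is obtained by splitting the mate of its idempotent.
\end{proof}

\subsection{Necessity of compactness}

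\begin{Proposition}\label{converse}
If $x$ is fully dualizable in $\M$, then $Z_W$ is compact.
\end{Proposition}

\begin{proof}
Put $y=x\times\bar x$ and $Y=X\times X$. Let $G:\pt\to y$ be a regular kernel
right adjoint to $\ev$. By \eqref{maps}, the counit and the unit are represented
by continuous closed maps $\tau:\ev\circ G\to\C$ and $\nu:\Delta_y\to G\circ\ev$.
The composite
\[
z:\ \ev\circ\Delta_y\longrightarrow(\ev\circ G)\otimes\ev
\xrightarrow{\ \tau\otimes1\ }\ev
\]
is homotopic to the equivalence induced by $\eps$. Its first arrow is
$\A_{Y\times Y}$-linear.

The space $\ev\circ G$ is a Fr\'echet $\A_Y$-module, so the bilinear form
$(f,m)\mapsto\tau(fm)$ is jointly continuous. Hence there is a compact set
$C\subset Y$ such that $\tau(fm)=0$ for all $m$ whenever $f$ vanishes near $C$.
Let $\pi$ be a cut-off for $\Delta_y$ whose support is proper over both factors.
Then all values of $z\pi$ are supported in one compact set $C'\subset Y$.
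Composing $z\pi$ with a homotopy inverse of $\eps$ gives an endomorphism of the
factorization $\ev=\bar\Delta$ which is homotopic to $1$ and vanishes outside
$C'$. So $\bar\Delta$ is contractible outside $C'$.

For $p\in Z_W$ we have $\zeta_i(p,p)=0$ and $w_i(p,p)=\pd_iW(p)=0$. Thus $K$ is
not contractible near $(p,p)$, and $(p,p)\in C'$. The closed set $Z_W$ is
therefore compact.
\end{proof}

\section{The off-shell Calabi--Yau structure}\label{sec:CY}

The grading removes every obstruction to $S^1$-invariance. This is the degree
argument used for smooth varieties in \cite{BD}, applied here before setting
$t=1$.

\begin{Proposition}\label{CY}
A holomorphic volume form on $X$ determines a Calabi--Yau structure of parity
$d$ on $x$ in $\M$.
\end{Proposition}

\begin{proof}
Work in $\M^{\rm gr}$ with the diagonal of Proposition \ref{exist}. By
\eqref{univ},
\[
\dim x=\Hom(\bar\Delta^\vee,\Delta)\simeq\bar\Delta|_X .
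\]
The last complex lies in degrees $\ge-d$, and $t$ does not occur in degrees $-d$
and $1-d$. Its sheaf of cocycles of degree $-d$ is locally
$\cO\cdot\xi_1\cdots\xi_d$. To find the transition functions we may work modulo
$t$. The equivalence between two Koszul complexes is unique up to homotopy. It
can be taken to be the exterior power of a holomorphic matrix expressing one set
of $\zeta_i$ in terms of the other, and on the diagonal this matrix is the
Jacobian. So the $\xi_i$ transform like the $dz^i$, and
\[
\rH^{-d}(\dim x)=\rH^0(X,K_X),\qquad\rH^k(\dim x)=0\quad\text{for }k<-d .
\]

Let $\eta:\bar\Delta^\vee[d]\to\Delta$ be the class corresponding to $\Omega$. In
coordinates with $\Omega=dz^1\cdots dz^d$, the factorization $\bar K^\vee[d]$,
with the augmentation given by $\xi_1\cdots\xi_d$, is again a Koszul
factorization. By uniqueness of diagonals, $\eta$ is an equivalence near each
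point of the diagonal. Off the diagonal both sides are contractible. So $\eta$ is
an equivalence by Lemma \ref{patch}. Its transpose is an equivalence
$\Delta^\vee\to\bar\Delta[-d]$, which carries the unit of the adjunction
$\Delta\dashv\Delta^\vee$ of \eqref{right} to $\eta$. Hence $\eta$ is the unit of
an adjunction $\coev\dashv\ev[-d]$.

By \eqref{maps}, the space $\Map(\C[t][d],\dim x)$ is homotopy discrete. The
connected group $S^1$ therefore acts trivially on it, and the space equals its
space of homotopy fixed points. So $\eta$ has a unique $S^1$-invariant lift.
Apply the symmetric monoidal functor $\M^{\rm gr}\to\M$.
\end{proof}

\section{The bulk algebra, bulk-boundary maps and traces}\label{sec:bulk}

In this section $X$ has a volume form $\Omega$, and $X\times X$ has the product
form $\Omega\boxtimes\Omega$.

\subsection{Bulk-boundary maps}

Let $a\in\F(x)$, and let $\nabla$ be a $(1,0)$-connection on its bundle which
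preserves the grading. In holomorphic coordinates put $V_i=[\nabla_i,\D]$. This
is an odd local endomorphism of $a$, and $\delta V_i=[\nabla_i,\D^2]=\pd_iW$. So
the formula
\[
\sigma_a(\theta_{i_1}\cdots\theta_{i_k})=\frac{(-\ii)^k}{k!}
\sum_{p\in S_k}\operatorname{sgn}(p)\,V_{i_{p(1)}}\cdots V_{i_{p(k)}}
\]
defines a global $\A_X$-linear chain map $\sigma_a:\PV(X)\to\End(a)$. It is
contraction with the exponential of the Atiyah class, as in \cite{BDLT,KP}.

Fix a $(1,0)$-connection on $TX$ which preserves $\Omega$, and put
$R_i=[\nabla_i,\db]$ and $R=-\ii\sum R_i\,\pd/\pd\theta_i$. In a holomorphic
frame, $R$ is a traceless matrix of nilpotent operators on $\PV(X)$ which commute
with each other and with $\delta_W$. Define
\begin{equation}\label{edef}
e_a=\sigma_a\circ J,\qquad J={\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big).
\end{equation}
Give $\theta_i$ degree $1$. For a graded factorization, the same formulas give
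chain maps of degree $0$ defined on $(\PV(X)[t],\db+t\iota_W)$.

We use the Kontsevich--Duflo theorem of Liao, Sti\'enon and Xu \cite{LSX}.
\emph{For a finite-dimensional dg manifold, $\mathrm{hkr}\circ\mathrm{Td}^{1/2}$
induces an algebra isomorphism from the cohomology of polyvector fields to that
of polydifferential Hochschild cochains.} Both are direct sum total complexes.
The class $\mathrm{Td}$ is the Berezinian of $A/(1-e^{-A})$, where $A$ is the
Atiyah cocycle of any connection on the tangent bundle, and it acts by
contraction.

\begin{Proposition}\label{e}
\begin{enumerate}
\item For closed $\alpha:a\to b$, the maps $\omega\mapsto\sigma_b(\omega)\alpha$
and $\omega\mapsto(-1)^{|\omega||\alpha|}\alpha\,\sigma_a(\omega)$ are
$\A_X$-linearly homotopic. The same holds for $e$. In particular, on cohomology
$e_a$ does not depend on the connection on $a$.
\item $e_a:\HPV(X,W)\to\rH\End(a)$ is a unital algebra map.
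\end{enumerate}
\end{Proposition}

\begin{proof}
1. For odd $\alpha$, the operator $\D_a+\D_b+\alpha$ defines a factorization. Its
map $\sigma$ is triangular, with diagonal entries $\sigma_a$ and $\sigma_b$.
Since $\sigma$ is a chain map, the off-diagonal entry is the required homotopy.
An even closed map is a composite of two odd ones.

2. Unitality is clear. By 1, multiplicativity passes to direct summands. The
factorization $a\oplus a[1]\oplus\mathsf C(T)$ has trivial bundle for suitable
$T$. So we may assume $\D=\db+\Gamma$ and $V_i=\pd_i\Gamma$.

Consider the dg manifold with functions $\mathcal B=\A_X[\psi]$, where
$\deg\psi=-1$, and with differential $q=\db+W\pd_\psi$. The derivations $\pd_i$
and $\pd_\psi$ span a dg subbundle of its tangent bundle, with
$[q,\pd_i]=-(\pd_iW)\pd_\psi$. So $\theta_i\mapsto\pm\ii\pd_i$ and
$t\mapsto\pm\pd_\psi$ embed $(\PV(X)[t],\db+t\iota_W)$ in the dg-algebra of
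polyvector fields.

The tangent bundle has a filtration with three quotients. These are the trivial
line spanned by $\pd_\psi$, the bundle $\mathcal B\otimes TX$, and the
contractible bundle spanned by $\pd/\pd\bar z^j$ and $\pd/\pd(d\bar z^j)$. Only
the second contributes to the Todd class. Its Atiyah cocycle takes the value
$-R_i$ on $\pd_i$ and vanishes on $\pd_\psi$. Thus a representative of
$\mathrm{Td}^{1/2}$ acts on $\PV(X)[t]$ as $J$.

The matrix $\Gamma-\psi$ satisfies the Maurer--Cartan equation over
$\mathcal B$. Extend Hochschild cochains to matrices and insert $\Gamma-\psi$ in
every argument. This gives a map of $\Z_2$-graded dg-algebras to
$(\End(a)[\psi],\delta+W\pd_\psi)$. We have $\pd_i(\Gamma-\psi)=V_i$ and
$\pd_\psi(\Gamma-\psi)=-1$. With the signs above chosen accordingly, the composite
with $\mathrm{hkr}$ sends $\omega t^k$ to $\sigma_a(\omega)$.

Every $\delta_W$-cocycle of pure parity lifts to a homogeneous cocycle of
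$\PV(X)[t]$. The quoted theorem therefore shows that, for cocycles $\omega$ and
$\omega'$, the element $r=e_a(\omega\omega')-e_a(\omega)e_a(\omega')$ is exact in
$\End(a)[\psi]$. This means that $r=\delta r_0+Wr_1$ with $\delta r_1=0$. By Lemma
\ref{local}, $r$ is exact in $\End(a)$.
\end{proof}

\subsection{The bulk algebra}

Use the product connection on $T(X\times X)$, and pull polyvector-valued forms
back along the first projection. This gives a chain map
\[
I:\PV(X)\to\End(\Delta),\qquad I(\omega)=e_\Delta(\mathrm{pr}_1^*\omega).
\]

\begin{Proposition}\label{bulk}
The map $I$ is an equivalence, and it induces an algebra isomorphism
$\HPV(X,W)\cong\rH\End(1_x)$. Under this isomorphism, whiskering with
$a\in\F(x)$ is $e_a$. Moreover $\dim x\simeq\PV(X)[d]$.
\end{Proposition}

\begin{proof}
Multiplicativity follows from Proposition \ref{e}. Since $J$ is invertible, by
\eqref{univ} it suffices to show that
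$\omega\mapsto\eps\,\sigma_\Delta(\mathrm{pr}_1^*\omega)$ is an equivalence
$\PV(X)\to\Delta^\vee|_X$. By Lemma \ref{patch} and Proposition \ref{e}, we may
work locally and replace $\Delta$ by $K$. Then
$V_i=\pd/\pd\xi_i+\sum_j(\pd_iw_j)\xi_j$. The map sends
$\theta_{i_1}\cdots\theta_{i_k}$ to
$(-\ii)^k\eps\,\pd_{\xi_{i_1}}\cdots\pd_{\xi_{i_k}}$ plus terms with fewer
derivatives, so it is an isomorphism.

With product connections,
$e_{a\boxtimes a^\vee}(\mathrm{pr}_1^*h)=e_a(h)\boxtimes1$. Proposition \ref{e} on
$X\times X$ and on $X$ gives
\begin{equation}\label{whisker}
I(h)\,s^\flat=(e_a(h)s)^\flat\qquad\text{for }s\in\rH\End(a).
\end{equation}
For $s=1$ this identifies whiskering with $e_a$, because $\mu_a$ is the counit of
\eqref{right}. Finally, $\eta$ identifies $\dim x$ with $\End(\Delta)[d]$.
\end{proof}

\subsection{Traces}

From now on $x$ is compact. Define $\nu_a:\Delta\to a\boxtimes a^\vee$, of parity
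$d$, by Serre duality and the condition
\begin{equation}\label{nua}
\tr_\Delta(s^\flat\nu_a)=\tr_a(s)\qquad\text{for all }s\in\rH\End(a).
\end{equation}
Up to sign this is \eqref{nu}. So $\nu_a$ is the unit of an adjunction with counit
$\pm\tr_a$. On the other hand, let $\bar\mu_a:a^\vee\boxtimes a\to\bar\Delta$ be
$\mu_a$ with the factors exchanged. The $2$-morphism which the Calabi--Yau
structure assigns to $a$ in Section \ref{sec:alg} is
\begin{equation}\label{nuprime}
\nu'_a=\bar\mu_a^\vee\circ\eta^{-1}.
\end{equation}

\begin{Proposition}\label{traces}
We have $\tr_\Delta\circ I=\pm(2\pi)^d\Tr$ and $\nu'_a=\pm(2\pi\ii)^d\nu_a$.
\end{Proposition}

\begin{proof}
On compactly supported elements of
$\Hom(\bar\Delta^\vee,\Delta)=\Delta\otimes\bar\Delta$ put
$\ell=\int_X\Omega\wedge(\eps\otimes\eps)(\cdot)$. This descends to cohomology.
The definitions of $s^\flat$ and $\bar\mu_a$ give
$\ell(s^\flat\bar\mu_a^\vee)=\pm\tr_a(s)$.

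Let $\pi$ be a graded cut-off \eqref{cutoff} for $\Delta$ around the diagonal,
with support proper over the first factor. For compactly supported
$\omega\in\PV(X)$ put
\[
T_1(\omega)=\int_{X\times X}(\Omega\boxtimes\Omega)\wedge\str\big(\pi I(\omega)\big),
\qquad T_2(\omega)=\ell\big(\pi I(\omega)\eta\big).
\]
We claim that $T_1=\pm(2\pi)^d\Tr$ and $T_2=\pm\ii^d\Tr$.

Both $T_j$ are the values at $t=1$ of maps of degree $-2d$ into $\C[t]$. Now
$\PV(X)$ lies in degrees $\le2d$, and $\C[t]$ lies in degrees $\ge0$. Hence $T_j$
depends only on the top component of $\omega$ and can be computed modulo $t$. So
we may assume that $W=0$ and that $\omega$ has top degree. Then $\omega$ is closed
and $J\omega=\omega$. By a partition of unity, we may also assume that $\omega$ is
supported in a polydisk $U$ on which $\Omega=dz^1\cdots dz^d$.

Consider endomorphisms $g$ of $\Delta$ supported in $C\times X$ with $C$ compact.
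The functional $g\mapsto\int(\Omega\boxtimes\Omega)\wedge\str(\pi g)$ vanishes on
the coboundaries of such elements. On cocycles it is independent of the cut-off,
as one sees by comparing $\pi$ and $\pi'$ with $\pi\pi'$. For the same reason it
is cyclic with respect to closed maps between diagonals. So we may shrink the
support of $\pi$ and, by Proposition \ref{e}, replace $\Delta$ by $K$ in $T_1$. We
may do the same in $T_2$, since $\eps$ and $\eta$ are preserved up to homotopy.

For $K$, take $\pi=\prod_i\big(\rho(\zeta_i)+\db\rho(\zeta_i)\,\xi_i/\zeta_i\big)$,
where $\rho$ has small support and equals $1$ near $0$. If
$\omega=\varphi\,\theta_1\cdots\theta_d$ with $\varphi$ a $(0,d)$-form, then
$I(\omega)=(-\ii)^d\varphi\,\pd_{\xi_1}\cdots\pd_{\xi_d}$. Hence
\[
\str\big(\pi I(\omega)\big)=\pm\ii^d\,\varphi\prod_i\frac{\db\rho(\zeta_i)}{\zeta_i}.
\]
Since $\int_\C d\zeta\wedge\db\rho/\zeta=\pm2\pi\ii$, we obtain the claim for
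$T_1$. The class $\eta$ is the standard self-duality of the Koszul complex, and
contracting it with either augmentation gives $\pm\xi_1\cdots\xi_d$. This gives the
claim for $T_2$.

On cocycles, the claim for $T_1$ is the first assertion. Since $I$ is bijective on
cohomology, the two claims give $\tr_\Delta(g)=\pm(2\pi\ii)^d\ell(g\eta)$ for all
$g\in\rH\End(\Delta)$. Take $g=s^\flat\nu'_a$ and compare with \eqref{nua}.
\end{proof}

The boundary traces of the Calabi--Yau structure are therefore
$\pm(2\pi\ii)^{-d}\tr_a$. Apply this to the brane $\Delta$ of $x\times\bar x$, whose
product Calabi--Yau structure comes from $\pm\Omega\boxtimes\Omega$. We find that
the bulk trace is $\pm(2\pi)^{-d}\Tr$.

\subsection{The Cardy constraint}

The following argument is in the spirit of \cite{CW}.

\begin{Proposition}\label{cardyprop}
The constraint \eqref{cardy} holds for the maps $e_a$, the boundary traces $\tr_a$
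and the bulk trace $\tr_\Delta\circ I$.
\end{Proposition}

\begin{proof}
We work on cohomology and write $\alpha\otimes\beta$ for
$\alpha\boxtimes\beta^\vee$. The sign rule gives
\begin{gather*}
s^\flat(\alpha\otimes\beta)=(-1)^{|\beta|(|s|+|\alpha|)}(\beta s\alpha)^\flat,\qquad
\tr(\alpha\otimes\beta)=(-1)^d\tr(\alpha)\tr(\beta),\\
(\alpha'\otimes\beta')(\alpha\otimes\beta)
=(-1)^{|\beta'|(|\alpha|+|\beta|)}\alpha'\alpha\otimes\beta\beta' .
\end{gather*}
Let $\alpha_j$ be a homogeneous basis of $\rH\Hom(a,b)$. By Corollary \ref{serre}
we can write $\nu_a\mu_b=\sum_j\beta_j\otimes\alpha_j$, with
$|\alpha_j|+|\beta_j|=d$. Take $\alpha:a\to b$ and $\beta:b\to a$ with
$|\alpha|+|\beta|=d$. Compute the trace of $\nu_a\mu_b(\alpha\otimes\beta)$ once
from this expansion, and once by cyclicity and \eqref{nua}. This gives
\[
\sum_j(-1)^{d|\alpha_j|}\tr_a(\beta_j\alpha)\tr_a(\beta\alpha_j)
=(-1)^{|\alpha||\beta|}\tr_a(\beta\alpha).
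\]
By non-degeneracy, $\tr_a(\beta_j\alpha_k)=(-1)^{|\alpha_j|}\delta_{jk}$.

By \eqref{whisker} and \eqref{nua}, we have $I(f_a(s))=s^\flat\nu_a$. Hence
$\big(e_bf_a(s_1)\big)^\flat=s_1^\flat\nu_a\mu_b$, that is,
\[
e_bf_a(s_1)=\sum_j(-1)^{|\alpha_j|(|s_1|+|\beta_j|)}\alpha_js_1\beta_j .
\]
Both sides of \eqref{cardy} vanish unless $|s_1|=|s_2|$. In that case the left
side is
\[
\tr_b\big(e_bf_a(s_1)\,s_2\big)
=\sum_j(-1)^{|s_1|(|\alpha_j|+|s_2|+d)}\tr_a(\beta_j\,s_2\alpha_js_1),
\]
which is the right side.
\end{proof}

\begin{Remark}\label{K3}
The uncorrected maps of \cite{BDLT} violate the Cardy constraint for every
normalization of the traces. Let $X=Y\times\C^2$ with $Y$ a K3 surface, and let
$W=z^3z^4$. Let $a$ be the pullback of the rank $(1|1)$ factorization $(z^3,z^4)$,
with a flat metric. Then $\rH\End(a)=\rH^*(Y,\cO_Y)$ has superdimension $2$. In
\cite{BDLT}, $f_a(1)$ is locally a multiple of the supertrace of an antisymmetrized
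product of odd matrices $A_1,\dots,A_4$. Here $A_1$, which belongs to a direction
along $Y$, is an odd element of $\PV$ times the identity. Thus $f_a(1)^2=0$, and
\eqref{cardy} would read $0=2$.
\end{Remark}

\section{Proof of the main theorem}\label{sec:proof}

The categories $\M$ and $\LG$ were constructed in Section \ref{sec:cat}. We showed
there that all pairs are dualizable, and we identified the morphism categories of
$\LG$. These are Hom-finite by Corollary \ref{serre}, and adjoints exist by
Corollary \ref{duals}. This proves part 2. In particular compact pairs are fully
dualizable, and Proposition \ref{converse} completes part 1. Part 3 is Proposition
\ref{CY}.

For part 4, Propositions \ref{bulk} and \ref{traces} identify the open-closed
sector. Finite-dimensionality and non-degeneracy of the boundary traces follow from
Corollary \ref{serre}, and cyclicity follows from that of the supertrace. The bulk
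trace $\pm(2\pi)^d\Tr=\tr_\Delta\circ I$ is non-degenerate because $\tr_\Delta$ is.
The maps $e_a$ are unital, multiplicative and central by Proposition \ref{e}. The
Cardy constraint is Proposition \ref{cardyprop}. This proves Theorem \ref{main}.

Corollary \ref{cor} follows by applying the cobordism hypothesis, as recalled in
Section \ref{sec:alg}, to $\LG$. The value on the circle is $\dim x$, which was
computed in Proposition \ref{bulk}. The assertion for odd $d$ follows from
$\HPV(\C,z^2)=\C$ and Corollary \ref{serre}. \qed

\section{Conclusions and further directions}\label{sec:concl}

Compactness of the critical set, which is the hypothesis of
\cite[Theorem 1.1]{BDLT}, is exactly the condition for the Landau--Ginzburg model
to extend to points in $\M$. The homotopy bicategory of $\LG$ is a bicategory of
defects of the kind proposed in \cite[Section 12]{BDLT}, with general Dolbeault
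factorizations and their summands in place of holomorphic ones. We do not know
whether holomorphic factorizations alone are closed under fusion up to summands.

The higher operations of Corollary \ref{cor} are obtained here by an existence
argument. We expect the circle action to be given by the divergence operator of
$\Omega$, but we have not proved this. It would also be useful to express the higher
genus operations by integrals, and to decide when they extend to the
Deligne--Mumford compactification.

\end{document}
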